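\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MSD}{\mathrm{MSD}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Max-sum diversity via distances to the centroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\emph{Max-sum diversification} asks for a feasible set of points whose pairwise distances have the largest possible sum. Cevallos, Eisenbrand and Zenklusen showed that it admits a PTAS when the distances are of \emph{negative type} and the feasible sets form a matroid. Their first proof rounds a convex relaxation. Their second analyzes local search by means of Brualdi's bijective exchange theorem.

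We give a shorter analysis of local search, which starts from the definitions and quotes no theorem. We sort the points by their distance to the centroid of the current solution. One identity shows that it pays to trade a near point for a far one, and the augmentation axiom supplies such a trade. For a matroid of rank $k$, this yields a deterministic $\left(1-\frac{5}{k+3}\right)$-approximation.
\end{abstract}

\section{Introduction}

A short list of search results is more useful if its entries do not resemble each other. A standard way to obtain such a list is to fix a distance $d$ on the set $X$ of all $n$ items, and to look for a feasible set $S\subseteq X$ of large \emph{dispersion}
\[
  f(S)=\sum_{i,j\in S} d(i,j),
\]
where the sum runs over ordered pairs. By a \emph{distance} we mean a symmetric function $d\colon X\times X\to\R_{\geq0}$ with $d(i,i)=0$ for all $i$. The triangle inequality is not required. The distance is of \emph{negative type} if its matrix $D$ satisfies
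\begin{equation}\label{eq:nt}
  z^TDz\leq 0\qquad\text{for all } z\in\R^X \text{ with } \sum_{i\in X}z_i=0 .
\end{equation}
Examples are the $\ell_1$, $\ell_2$, cosine and Jaccard distances, see~\cite{CEZ16}. Given $D$ and an independence oracle for a matroid $\M=(X,\I)$ of rank $k$, the \emph{max-sum diversification} problem ($\MSD$) is to find a set attaining
\[
  \OPT=\max\{f(S)\colon S\in\I\}.
\]

For metric distances, local search gives a $1/2$-approximation, as shown by Borodin, Lee and Ye~\cite{BLY12} and by Abbassi, Mirrokni and Thakur~\cite{AMT13}. For distances of negative type, Cevallos, Eisenbrand and Zenklusen~\cite{CEZ16} obtained the factor $1-O(\frac{\log k}{k})$, and with it a PTAS. They solve a relaxation with the ellipsoid method and round its solution along a chain of tight sets.

The same authors~\cite{CEZ17} later proved that local search achieves the factor $1-\frac5k$. This is the simplest earlier proof that we know of, and the closest to ours. It matches the current basis to an optimal one by a theorem of Brualdi~\cite{Bru69}, which is usually derived from Hall's marriage theorem. It then adds up the gains of the matched exchanges. The length of the matching appears as an error term and is bounded in a separate lemma, which in turn rests on an inequality for two sets of different sizes. Finally, a recurrence bounds the number of iterations.

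\subsubsection*{Contributions of this paper}

We give a simpler proof of the main theorem of~\cite{CEZ16}.

\begin{theorem}\label{thm:ptas}
For distances of negative type, $\MSD$ under a matroid constraint has a deterministic polynomial time approximation scheme. This includes the case of a cardinality constraint.
\end{theorem}

\noindent
The proof has two steps.
\begin{enumerate}[a)]
\item We weight each point by its squared distance to the centroid of the current basis $A$. A single identity shows that this linear weight, suitably scaled, bounds $f$ from above, equals $f$ at $A$, and nearly equals $f$ after one exchange.
\item We sort $A$ and an optimal basis by weight and compare them position by position. For each position, the augmentation axiom gives a feasible exchange that is at least as good, in terms of weight, as trading the two elements in that position.
\end{enumerate}
The saving comes from the form of the estimate in a). It depends only on the weights of the two exchanged points, and it is monotone in both. Hence the exchanges in b) may reuse elements, and we need neither Brualdi's theorem nor a bound on the length of a matching. A telescoping sum then replaces the recurrence.

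The algorithm is the usual local search, and the progress bound that we reach (Lemma~\ref{lem:gain}) is the one in~\cite[Section~2]{CEZ17}. Our contribution is its derivation, whose ingredients are classical. The embedding is due to Schoenberg~\cite{Sch38}. The identity is the usual formula for a variance. It appears, with a different origin, in the concavity proof of~\cite{CEZ16}, and the link between dispersion and centroids is used for a hardness proof in~\cite{CEM18}. Judging the move of one point by its distance to a centroid is familiar from Hartigan's method for $k$-means, see~\cite{TV10}. The sorted comparison is adapted from the analysis of the matroid greedy algorithm~\cite{Rad57,Gal68,Edm71}.

Four closing remarks, none of which is needed for Theorem~\ref{thm:ptas}, draw further consequences. The guarantee also holds against the fractional optimum and in the presence of linear scores. Moreover, the argument saves a factor of $k$ in oracle calls over the implementation in~\cite[Section~2]{CEZ17}, and it determines the exact worst-case quality of a local optimum.

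\section{Preliminaries}

A \emph{polynomial time approximation scheme} (PTAS) finds, for each fixed $\epsilon>0$ and in polynomial time, a feasible set of value at least $(1-\epsilon)\OPT$. We write $\chi^S\in\R^X$ for the characteristic vector of $S$ and $e_i$ for $\chi^{\{i\}}$. We abbreviate $(A\setminus\{a\})\cup\{b\}$ by $A-a+b$, and $\sum_{i\in S}w(i)$ by $w(S)$.

\subsubsection*{A centered embedding}

On the space $H=\{z\in\R^X\colon\sum_i z_i=0\}$, consider the symmetric bilinear form $\langle y,z\rangle=-\frac12y^TDz$, and write $\norm{z}^2=\langle z,z\rangle$. Condition~\eqref{eq:nt} says precisely that $\norm{z}^2\geq0$ on $H$. The form may be degenerate, which does no harm.

Given a set $A\subseteq X$ of size $k\geq1$, we represent each $i\in X$ by $v_i=e_i-\frac1k\chi^A\in H$. Since $v_i-v_j=e_i-e_j$, we have
\begin{equation}\label{eq:embed}
  \norm{v_i-v_j}^2=d(i,j)\quad\text{for all } i,j\in X,
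  \qquad\text{and also}\qquad \sum_{a\in A}v_a=0 .
\end{equation}
Thus the centroid of $A$ is the origin. These vectors serve only in the analysis.

\subsubsection*{Matroids}

A \emph{matroid} $\M=(X,\I)$ is given by a nonempty family $\I$ of \emph{independent} subsets of $X$ that is closed under taking subsets and satisfies the \emph{augmentation axiom}:
\begin{quote}
if $I,J\in\I$ and $|I|<|J|$, then $I\cup\{j\}\in\I$ for some $j\in J\setminus I$.
\end{quote}
By this axiom, all maximal independent sets have the same size $k$. They are the \emph{bases}, and $k$ is the \emph{rank}. One pass through $X$ finds a basis. As $d\geq0$, the function $f$ is monotone, so some basis attains $\OPT$. A cardinality constraint is the case $\I=\{S\subseteq X\colon|S|\leq k\}$.

\section{A linear bound that is tight at a given set}

\begin{lemma}\label{lem:linear}
Let $d$ be of negative type and let $A\subseteq X$ have size $k\geq1$. With the vectors from~\eqref{eq:embed}, define $w(i)=2k\norm{v_i}^2$.
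\begin{enumerate}[i)]
\item We have $f(A)=w(A)$, and $f(S)\leq w(S)$ for every set $S\subseteq X$ of size $k$.
\item For $a\in A$ and $b\in(X\setminus A)\cup\{a\}$, we have
\[
  f(A-a+b)-f(A)\geq\left(1-\tfrac2k\right)w(b)-\left(1+\tfrac2k\right)w(a).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $|S|=k$, expanding $d(i,j)=\norm{v_i-v_j}^2$ gives
\begin{equation}\label{eq:identity}
  f(S)=\sum_{i,j\in S}\left(\norm{v_i}^2+\norm{v_j}^2-2\langle v_i,v_j\rangle\right)
      =w(S)-2\,\Bigl\lVert\sum_{i\in S}v_i\Bigr\rVert^2 .
\end{equation}
The vector sum vanishes for $S=A$, and i) follows. For $S=A-a+b$ it equals $v_b-v_a$, so
\begin{equation}\label{eq:swap}
  f(A-a+b)-f(A)=w(b)-w(a)-2\norm{v_b-v_a}^2 .
\end{equation}
This gives ii), because
$2\norm{v_b-v_a}^2=4\norm{v_a}^2+4\norm{v_b}^2-2\norm{v_a+v_b}^2\leq\frac2k\bigl(w(a)+w(b)\bigr)$.
\end{proof}

\section{Local search for negative type MSD under a matroid constraint}

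We prove the following quantitative statement, which contains the guarantee $1-O(\frac{\log k}{k})$ of~\cite{CEZ16}. We assume $k\geq2$, since otherwise $\OPT=0$.

\begin{theorem}\label{thm:ratio}
Given a distance of negative type and a matroid of rank $k\geq2$, one can find, deterministically and in polynomial time, a basis of dispersion at least $\left(1-\frac5{k+3}\right)\OPT$.
\end{theorem}

Theorem~\ref{thm:ptas} follows. If $k\geq5/\epsilon$, apply Theorem~\ref{thm:ratio}. Otherwise, try all sets of size $k$, of which there are at most $n^{5/\epsilon}$.

\subsection*{The exchange procedure}

A \emph{neighbor} of a basis $A$ is a basis of the form $A-a+b$ with $a\in A$. We allow $b=a$, so $A$ is its own neighbor. Start from any basis $A_0$. For $m=1,\dots,T$, where $T=k^2$, let $A_m$ be a neighbor of $A_{m-1}$ of largest dispersion. Return $A_T$.

An iteration inspects at most $nk$ sets, so the running time is polynomial. The dispersion never decreases, and its increase is bounded from below by the next lemma, which we prove after using it.

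\begin{lemma}\label{lem:gain}
If $A$ is a basis and $A'$ is a neighbor of $A$ of largest dispersion, then
\[
  k^2\bigl(f(A')-f(A)\bigr)\geq(k-2)\,\OPT-(k+2)\,f(A).
\]
\end{lemma}

\noindent
We apply the lemma to each of the $k^2$ iterations. As $f(A_0)\geq 0$ and $f(A_{m-1})\leq f(A_T)$, we obtain
\[
  f(A_T)\geq\sum_{m=1}^{T}\bigl(f(A_m)-f(A_{m-1})\bigr)\geq(k-2)\,\OPT-(k+2)\,f(A_T).
\]
Hence $f(A_T)\geq\frac{k-2}{k+3}\,\OPT$, as claimed in Theorem~\ref{thm:ratio}.

\begin{proof}[Proof of Lemma~\ref{lem:gain}]
Let $w$ be the weight that Lemma~\ref{lem:linear} associates with $A$, and let $B$ be any basis. List $A=\{a_1,\dots,a_k\}$ and $B=\{b_1,\dots,b_k\}$ in order of nonincreasing weight, and fix a position $\ell\in\{1,\dots,k\}$.

By the augmentation axiom, there is an element $b\in\{b_1,\dots,b_\ell\}\setminus\{a_1,\dots,a_{\ell-1}\}$ such that $\{a_1,\dots,a_{\ell-1},b\}$ is independent. Keep augmenting this set, now from $A$, until it is a basis. The result is a neighbor $A-a+b$ with $a\in\{a_\ell,\dots,a_k\}$, where $a=b$ if $b\in A$. By the ordering, $w(b)\geq w(b_\ell)$ and $w(a)\leq w(a_\ell)$. Since $f(A')\geq f(A-a+b)$ and $k\geq2$, Lemma~\ref{lem:linear}~ii) gives
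\begin{equation}\label{eq:position}
  f(A')-f(A)\geq\left(1-\tfrac2k\right)w(b_\ell)-\left(1+\tfrac2k\right)w(a_\ell).
\end{equation}
Summing over $\ell$ and multiplying by $k$, we get
\begin{equation}\label{eq:sum}
  k^2\bigl(f(A')-f(A)\bigr)\geq(k-2)\,w(B)-(k+2)\,w(A).
\end{equation}
Now take $B$ to be optimal. By Lemma~\ref{lem:linear}~i), $w(B)\geq\OPT$ and $w(A)=f(A)$.
\end{proof}

This completes the proofs of Theorems~\ref{thm:ptas} and~\ref{thm:ratio}.

\begin{remark}
The basis found in~\cite{CEZ16} is close to the fractional optimum $\OPT^*$, the maximum of $x^TDx$ over the convex hull of $\{\chi^S\colon S\in\I\}$. The same is true of $A_T$. Since $D$ is nonnegative, $\OPT^*$ is attained at a convex combination $x$ of characteristic vectors of bases. The expansion in~\eqref{eq:identity}, with coefficients $x_ix_j$, gives
\[
  x^TDx=\sum_i x_iw(i)-2\,\Bigl\lVert\sum_i x_iv_i\Bigr\rVert^2\leq\max_{B\text{ basis}}w(B).
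\]
As~\eqref{eq:sum} holds for every basis $B$, we may replace $\OPT$ by $\OPT^*$ in Lemma~\ref{lem:gain} and Theorem~\ref{thm:ratio}. There are instances on which $\OPT/\OPT^*$ tends to $1-\frac1k$, see~\cite{CEZ16}. The integrality gap is therefore $1-\Theta(\frac1k)$.
\end{remark}

\begin{remark}
Suppose that each element has a score $s(i)\geq0$ and that the objective is $g(S)=f(S)+s(S)$. Both parts of Lemma~\ref{lem:linear} hold with $g$ and $w+s$ in place of $f$ and $w$, because $s(b)-s(a)\geq(1-\frac2k)s(b)-(1+\frac2k)s(a)$. Apart from that lemma, we used only that $f$ is nonnegative and monotone. So Theorems~\ref{thm:ptas} and~\ref{thm:ratio} hold for $g$.
\end{remark}

\begin{remark}
The proof of Lemma~\ref{lem:gain} shows how to find a good exchange without inspecting all neighbors. By~\eqref{eq:embed}, we have $w(i)=2\sum_{a\in A}d(i,a)-f(A)/k$, so the weights can be updated with $O(n)$ operations per exchange. Compute a basis $B$ of maximum weight with the greedy algorithm~\cite{Edm71}, so that $w(B)\geq\OPT$. Choose $\ell$ to maximize the right-hand side of~\eqref{eq:position}, construct the corresponding exchange, and perform it if it increases $f$. This takes $O(n)$ oracle calls and $O(n\log n)$ other operations, and the inequality of Lemma~\ref{lem:gain} still holds.

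As in~\cite{CEZ17}, that inequality shows that each iteration removes at least a $\frac1k$-fraction of the gap $\frac{k-2}{k+2}\OPT-f(A)$, as long as the gap is positive. After $\lceil k\ln k\rceil$ iterations, the dispersion is at least $(1-\frac1k)\frac{k-2}{k+2}\OPT\geq(1-\frac5k)\OPT$. In total we make $O(nk\log k)$ oracle calls, compared with $O(nk^2\log k)$ in~\cite[Section~2]{CEZ17}.
\end{remark}

\begin{remark}
Let $\rho=\frac{k-1}{k+1}$. Completing the square differently in~\eqref{eq:swap} gives
\[
  f(A-a+b)-f(A)=\rho\,w(b)-\rho^{-1}w(a)+2\rho^{-1}\norm{v_a+\rho v_b}^2 .
\]
Thus~\eqref{eq:position} also holds with $\rho$ and $\rho^{-1}$ in place of $1-\frac2k$ and $1+\frac2k$. Summing over $\ell$ shows that a basis $A$ with no better neighbor satisfies $f(A)\geq\rho^2\,\OPT$.

This is tight for every $k\geq2$. Let $A=\{u_1,\dots,u_k\}$ consist of the $k$-th roots of unity in the plane, add the points $-u_j/\rho$, and use squared Euclidean distances, which are of negative type. Call a set independent if it contains at most one point of each pair $\{u_j,-u_j/\rho\}$. By the formula above, all neighbors of $A$ have dispersion $f(A)$. The added points, however, form a basis of dispersion $f(A)/\rho^2$.
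\end{remark}

\begin{thebibliography}{99}

\bibitem{AMT13}
Z.~Abbassi, V.~S. Mirrokni and M.~Thakur.
Diversity maximization under matroid constraints.
In \emph{Proc.\ KDD}, 2013.

\bibitem{BLY12}
A.~Borodin, H.~C. Lee and Y.~Ye.
Max-sum diversification, monotone submodular functions and dynamic updates.
In \emph{Proc.\ PODS}, 2012.

\bibitem{Bru69}
R.~A. Brualdi.
Comments on bases in dependence structures.
\emph{Bull.\ Austral.\ Math.\ Soc.}, 1:161--167, 1969.

\bibitem{CEM18}
A.~Cevallos, F.~Eisenbrand and S.~Morell.
Diversity maximization in doubling metrics.
arXiv:1809.09521, 2018.

\bibitem{CEZ16}
A.~Cevallos, F.~Eisenbrand and R.~Zenklusen.
Max-sum diversity via convex programming.
In \emph{Proc.\ SoCG}, 2016. arXiv:1511.07077.

\bibitem{CEZ17}
A.~Cevallos, F.~Eisenbrand and R.~Zenklusen.
Local search for max-sum diversification.
In \emph{Proc.\ SODA}, 2017. Section numbers and comparisons refer to arXiv:1607.04557.
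Journal version: An improved analysis of local search for max-sum diversification,
\emph{Math.\ Oper.\ Res.}, 44(4):1494--1509, 2019.

\bibitem{Edm71}
J.~Edmonds.
Matroids and the greedy algorithm.
\emph{Math.\ Programming}, 1:127--136, 1971.

\bibitem{Gal68}
D.~Gale.
Optimal assignments in an ordered set: an application of matroid theory.
\emph{J.\ Combin.\ Theory}, 4:176--180, 1968.

\bibitem{Rad57}
R.~Rado.
Note on independence functions.
\emph{Proc.\ London Math.\ Soc.\ (3)}, 7:300--320, 1957.

\bibitem{Sch38}
I.~J. Schoenberg.
Metric spaces and positive definite functions.
\emph{Trans.\ Amer.\ Math.\ Soc.}, 44:522--536, 1938.

\bibitem{TV10}
M.~Telgarsky and A.~Vattani.
Hartigan's method: $k$-means clustering without Voronoi.
In \emph{Proc.\ AISTATS}, PMLR 9:820--827, 2010.

\end{thebibliography}

\end{document}
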